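\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\DD{\mathbf{D}}
\def\im{\sqrt{-1}}
\def\ve{\varepsilon}
\def\vp{\varphi}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Positivity and rigidity of fiberwise Ricci-flat metrics]{Positivity and rigidity of fiberwise Ricci-flat metrics on Calabi-Yau fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32Q25, 32Q20, 32G05, 32W20}
\keywords{Calabi-Yau fibration, Ricci-flat metric, geodesic curvature, Monge-Amp\`ere fibration}

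\begin{abstract}
Let $p:X\to Y$ be a smooth family of $n$-dimensional Calabi-Yau manifolds. A K\"ahler form $\omega$ on $X$ determines a normalized fiberwise Ricci-flat form $\rho$. We determine when the direct image $p_*\rho^{n+1}$, whose positivity was asserted by Braun, Choi and Schumacher, is positive for all $\omega$. This happens exactly when the universal coverings of the fibers are all biholomorphic, and then $\rho$ itself is a K\"ahler form. For every other family the assertion fails in every K\"ahler class. The proof rests on an exact formula for $p_*\rho^{n+1}$ and a rigidity theorem for harmonic Kodaira-Spencer forms of constant length. We also give a smooth K3 fibration over a compact curve with an ample class that contains no semi-positive fiberwise Ricci-flat form, whatever the normalization.
\end{abstract}

\maketitle

\section{Introduction}

In this paper a \emph{Calabi-Yau manifold} is a compact connected K\"ahler manifold with vanishing real first Chern class. A \emph{Calabi-Yau fibration} is a proper holomorphic submersion $p:X\to Y$ of connected complex manifolds whose fibers $X_y$ are Calabi-Yau manifolds of dimension $n$. A smooth closed real $(1,1)$-form on $X$ is \emph{fiberwise Ricci-flat} if it restricts to a Ricci-flat K\"ahler form on each fiber.

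Let $\omega$ be a K\"ahler form on $X$, and write $dd^c=\im\partial\bar\partial$. By Yau's theorem \cite{Yau} there is a unique $\vp\in C^\infty(X)$ such that $\rho=\omega+dd^c\vp$ is fiberwise Ricci-flat and
\begin{equation}\label{E:normalization}
\int_{X_y}\vp\,\rho^n=0\qquad\text{for all }y\in Y.
\end{equation}
We call $\rho$ the \emph{fiberwise Ricci-flat metric of $\omega$}. Braun, Choi and Schumacher \cite[Theorem 1.1]{BCS1} state that $p_*\rho^{n+1}$ is always positive. Our main theorem gives the exact range of validity of this statement, and a stronger conclusion in that range.

\begin{theorem}\label{T:main}
Let $p:X\to Y$ be a Calabi-Yau fibration and $\omega_0$ a K\"ahler form on $X$. The following are equivalent:
\begin{itemize}
\item[(i)] the universal coverings of the fibers are all biholomorphic;
\item[(ii)] for every K\"ahler form $\omega$ on $X$, the form $\rho$ is a K\"ahler form on $X$;
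\item[(iii)] for every K\"ahler form $\omega=\omega_0+dd^cu$, the form $p_*\rho^{n+1}$ is semi-positive.
\end{itemize}
If {\rm(i)} fails and $U\subset Y$ is any non-empty open set, then there is a K\"ahler form $\omega=\omega_0+dd^cu$, with $u$ supported in $p^{-1}(U)$, for which $p_*\rho^{n+1}$ has a negative eigenvalue at some point of $U$.
\end{theorem}

Condition (i) says that only the torus factor in the Beauville-Bogomolov decomposition varies. It holds for all families of tori. For simply connected fibers it means that $p$ is locally trivial. In particular, \cite[Theorem 1.1]{BCS1} is false for every family of K3 surfaces that is not locally trivial. The faulty step is located in Remark \ref{R:gap}.

It is natural to hope that some other normalization makes $\rho$ semi-positive. This is not so, even for a smooth fibration with compact total space.

\begin{theorem}\label{T:compact}
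There are a smooth projective threefold $X$, a smooth morphism from $X$ to a curve with K3 fibers, and an ample line bundle on $X$ whose first Chern class contains no semi-positive fiberwise Ricci-flat form.
\end{theorem}

Taking products with a fixed abelian variety gives such examples for all $n\ge2$.
\medskip

For canonically polarized fibers, Schumacher \cite{Schumacher} proved that the fiberwise K\"ahler-Einstein metric is semi-positive. The Calabi-Yau analogue was a folklore conjecture. Cao, Guenancia and P\u aun \cite[Theorem D]{CGP} disproved it for the normalization $\int_{X_y}\vp\,\omega^n=0$, using the smooth fibers of an elliptic K3 surface. Their example depends on the normalization: by Theorem \ref{T:main}, the form normalized by \eqref{E:normalization} is K\"ahler there. They also proved semi-positivity when the direct image of a relative pluricanonical bundle is Hermitian flat, a case in which the family is locally trivial \cite[Theorem A]{CGP}. In \cite{BCS2}, a fiberwise Ricci-flat form is made positive by adding a multiple of the Weil-Petersson form, under a bound for the Green functions. Over a compact base this changes the cohomology class, and Theorem \ref{T:compact} shows that a change of class cannot be avoided.
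\medskip

The proof of Theorem \ref{T:main} has two parts. The first is a formula (Theorem \ref{T:formula}) which writes $p_*\rho^{n+1}$ as a positive term plus a multiple of $\int_{X_y}\vp\abs{A}^2\rho^n$. Here $A$ is the harmonic Kodaira-Spencer form. The last integral vanishes if $\abs A$ is constant on the fiber. Otherwise it can be made negative and dominant. The second part, which takes most of the work, is the following rigidity theorem.

\begin{theorem}\label{T:rigidity}
Let $p:X\to\DD$ be a Calabi-Yau fibration over a disc, with $X$ K\"ahler and with simply connected fibers. If the harmonic Kodaira-Spencer form $A$ has constant length on each fiber, then $A=0$.
\end{theorem}

Equivalently, a non-trivial family of simply connected Ricci-flat manifolds is never a Monge-Amp\`ere fibration in the sense of Wan and Wang \cite{WW}. To prove this we regard the fibers as complex structures on one symplectic manifold, and continue the family algebraically until the metrics degenerate (Section \ref{S:continuation}). This step uses Calabi's polarization argument \cite{Calabi} and is modeled on Mok's extension of germs of holomorphic isometries \cite{Mok}. At the degeneration we find a volume preserving flow along which the curvature invariants are polynomial in time. Recurrence makes them constant, and this produces too many isometries (Section \ref{S:rigidity}).

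\section{Preliminaries}

\subsection{Horizontal lifts and geodesic curvatures}\label{SS:lifts}

Let $\tau$ be a fiberwise Ricci-flat form, and let $V\in T_yY$ be of type $(1,0)$. We identify real $(1,1)$-forms with Hermitian forms. The \emph{horizontal lift} $V_\tau$ is the lift of $V$ along $X_y$ that is $\tau$-orthogonal to $X_y$. The \emph{geodesic curvature} is
\[
c(\tau)(V)=\tau(V_\tau,\overline{V_\tau}).
\]
The form $\tau$ is positive (semi-positive) if and only if $c(\tau)(V)>0$ $(\ge0)$ for all $V\ne0$.

Put $\mathrm{Vol}=\int_{X_y}\tau^n$ and $d\nu=\tau^n|_{X_y}/\mathrm{Vol}$. Let $\Delta=\tau^{\bar\beta\alpha}\partial_\alpha\partial_{\bar\beta}$ be the Laplacian of the fiber. If $Y$ is a disc with coordinate $s$, we write $v=(\partial/\partial s)_\tau$ and $c(\tau)=\tau(v,\bar v)$. In a frame consisting of $v$ and vertical vectors, $\tau$ is block diagonal. Hence every real $(1,1)$-form $\eta$ satisfies
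\begin{equation}\label{E:wedge}
\eta\wedge\tau^n=\big(\eta(v,\bar v)+c(\tau)\operatorname{tr}_\tau(\eta|_{X_s})\big)\,\tau^n\wedge\im\,ds\wedge d\bar s.
\end{equation}
Taking $\eta=\tau$ and restricting to discs, we obtain for any base
\begin{equation}\label{E:push}
(p_*\tau^{n+1})(V,\bar V)=(n+1)\,\mathrm{Vol}\int_{X_y}c(\tau)(V)\,d\nu.
\end{equation}

\begin{theorem}[{\cite[Sections 3 and 4]{BCS2}}]\label{T:PDE}
The form $A(V)=\bar\partial V_\tau|_{X_y}$ is the harmonic representative of the Kodaira-Spencer class of $V$, and on $X_y$ we have
\begin{equation}\label{E:PDE}
-\Delta\,c(\tau)(V)=\abs{A(V)}^2-\int_{X_y}\abs{A(V)}^2d\nu.
\end{equation}
\end{theorem}

Thus $c(\tau)(V)$ is constant on $X_y$ if and only if $\abs{A(V)}$ is. Two fiberwise Ricci-flat forms that differ by $dd^c$ of a function differ by a form pulled back from $Y$. They therefore have the same $V_\tau$, $A(V)$ and $d\nu$.

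\subsection{Kodaira-Spencer classes and the decomposition theorem}\label{SS:BB}

By the Beauville-Bogomolov theorem \cite{Beauville}, a fiber $X_y$ has a finite \'etale covering $T\times N$, where $T$ is a torus and $N$ is a simply connected Calabi-Yau manifold. The covering extends to the family over a small ball $B\ni y$.

Since $H^1(N,\mathcal O)=H^0(N,T_N)=0$, we have
\[
H^1(T\times N,T_{T\times N})=H^1(T,T_T)\oplus H^1(N,T_N).
\]
Both factors have unobstructed deformations \cite{Tian,Todorov}. So the product of their Kuranishi families is complete, by the Kodaira-Spencer completeness theorem \cite{Kodaira}. After shrinking $B$, the covering family is therefore a fiber product $\mathcal T\times_B\mathcal N$ of a family of tori and a family of simply connected Calabi-Yau manifolds $N_b$. If $X$ is K\"ahler, so is $\mathcal N$, which we embed by means of a section of $\mathcal T$.

As $b_1(N_b)=0$, the Ricci-flat metrics of the fibers are product metrics. Consequently
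\begin{equation}\label{E:split}
A=A_{\mathcal T}\oplus A_{\mathcal N},\qquad \abs A^2=\abs{A_{\mathcal T}}^2+\abs{A_{\mathcal N}}^2,
\end{equation}
and $A_{\mathcal T}$ is parallel.

The universal covering of $X_b$ is $\CC^k\times N_b$, and its maximal connected compact analytic subsets are copies of $N_b$. So these coverings are all biholomorphic for $b\in B$ exactly when the $N_b$ are. By the theorems of Fischer-Grauert \cite{FG} and Kodaira-Spencer \cite{Kodaira}, this is equivalent to $A_{\mathcal N}=0$ over $B$. (The dimension of $H^1(N_b,T_{N_b})$ is a Hodge number, hence constant.)

\section{Direct images of fiberwise Ricci-flat metrics}

In this section we compute $p_*\rho^{n+1}$ and show how to make it negative.

\begin{theorem}\label{T:formula}
Let $\rho=\omega+dd^c\vp$ be the fiberwise Ricci-flat metric of $\omega$. For $V\in T_yY$,
\begin{equation}\label{E:formula}
\int_{X_y}c(\rho)(V)\,d\nu=\int_{X_y}\omega(V_\rho,\overline{V_\rho})\,d\nu+\int_{X_y}\vp\abs{A(V)}^2d\nu.
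\end{equation}
\end{theorem}

\begin{proof}
We may assume that $Y$ is a disc. Since $\rho$ is closed, \eqref{E:normalization} gives
\[
0=dd^cp_*(\vp\rho^n)=p_*(dd^c\vp\wedge\rho^n).
\]
By \eqref{E:wedge} and $dd^c\vp=\rho-\omega$, this reads
\[
0=\int_{X_y}\big(c(\rho)-\omega(v,\bar v)+c(\rho)\Delta\vp\big)\,d\nu.
\]
By \eqref{E:PDE} and \eqref{E:normalization},
\[
\int_{X_y}c(\rho)\Delta\vp\,d\nu=\int_{X_y}\vp\,\Delta c(\rho)\,d\nu=-\int_{X_y}\vp\abs A^2d\nu.\qedhere
\]
\end{proof}

\begin{remark}\label{R:gap}
In \cite[Section 5]{BCS1}, $\rho$ is approximated by forms $\rho_\ve=\omega+dd^c\vp_\ve$ with $\rho_\ve^n=e^{\ve\vp_\ve}\rho^n$ on the fibers. The proof uses the equality $\norm{\bar\partial v_{\rho_\ve}}^2=\norm{\bar\partial v_{\rho_\ve}\cdot u}^2$, where $u$ is a holomorphic volume form. This requires $\abs u_{\rho_\ve}=1$, whereas $\abs u^2_{\rho_\ve}=e^{-\ve\vp_\ve}$. The two sides differ by $\ve\int\vp\abs A^2d\nu+o(\ve)$, and the difference is then divided by $\ve$. This accounts for the last term of \eqref{E:formula}.
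\end{remark}

\begin{remark}
Two substitutes hold for every family. First, with $\omega_{WP}(V,\bar V)=\int\abs{A(V)}^2d\nu$, formula \eqref{E:formula} gives
\[
p_*\rho^{n+1}>(n+1)\,\mathrm{Vol}\cdot\big(\min_{X_y}\vp\big)\,\omega_{WP}.
\]
Second, if \eqref{E:normalization} is replaced by $\sum_{j=0}^n\int_{X_y}\vp\,\omega^j\wedge\rho^{n-j}=0$, then applying $dd^c$ to this equation gives $p_*\rho^{n+1}=p_*\omega^{n+1}>0$. Compare \cite[Proposition 1]{BCS2}.
\end{remark}

\begin{proposition}\label{P:negative}
Let $\omega_0$ be a K\"ahler form on $X$, and suppose that $\abs{A(V)}$ is not constant on $X_y$ for some $V\in T_yY$. For every neighborhood $U$ of $y$ there is a K\"ahler form $\omega=\omega_0+dd^cu$, with $u$ supported in $p^{-1}(U)$, such that $(p_*\rho^{n+1})(V,\bar V)<0$.
\end{proposition}

\begin{proof}
Let $\rho_0=\omega_0+dd^c\vp_0$ be the fiberwise Ricci-flat metric of $\omega_0$. Take coordinates $s^i$ centered at $y$ with $V=\partial/\partial s^1$, and let $v_i$ be the horizontal lifts of $\partial/\partial s^i$. Let $\chi$ be a smooth real function on $X$ whose restriction to $X_y$ is $\abs{A(V)}^2-\int\abs{A(V)}^2d\nu$. Near $X_y$ put
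\[
\psi=\ve\chi+\sum_{i,j}\big(\ve^{3/2}\delta_{ij}-(\rho_0+\ve\,dd^c\chi)(v_i,\bar v_j)\big)s^i\overline{s^j},\qquad\omega'=\rho_0+dd^c\psi.
\]
Along $X_y$, in a frame consisting of the $v_i$ and vertical vectors,
\[
\omega'=\begin{pmatrix}\ve^{3/2}I&O(\ve)\\O(\ve)&\rho_0|_{X_y}+O(\ve)\end{pmatrix}.
\]
For small $\ve>0$ this is positive definite. So $\omega'$ is K\"ahler over a neighborhood of a small closed ball $\bar B\subset U$ centered at $y$. The normalized potential of $\omega'$ equals $-\ve\chi$ on $X_y$. For $\omega'$, the right hand side of \eqref{E:formula} is therefore
\[
\ve^{3/2}-\ve\int_{X_y}\chi^2d\nu,
\]
which is negative for small $\ve$.

It remains to glue $\omega'$ to $\omega_0$. Let $\theta$ be a cut-off function supported in $B$ and equal to $1$ near $y$. Put $u_1=\kappa\,\theta(s)\log\abs s^2$, with $\kappa>0$ so small that $\omega_0+dd^cu_1>0$ outside $X_y$. Choose a constant $C$ with $\vp_0+\psi-C<-1$ over $\partial B$. Over $B$, let $u$ be a regularized maximum of $u_1$ and $\vp_0+\psi-C$. It vanishes near $p^{-1}(\partial B)$, and we extend it by zero. Then $\omega=\omega_0+dd^cu$ is K\"ahler, and equals $\omega'$ near $X_y$. Now apply \eqref{E:push}.
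\end{proof}

\begin{remark}
If $\abs{A(V)}$ is constant on $X_y$ for all $V$, then evaluation at a point is injective on the space of the forms $A(V)$. The Kodaira-Spencer map then has rank at most $n^2$. For the family of smooth quartic surfaces this rank is $19$. So this family already contradicts \cite[Theorem 1.1]{BCS1}, independently of Theorem \ref{T:rigidity}.
\end{remark}

\section{Proof of Theorem \ref{T:main}}

In this section and the next we use Theorem \ref{T:rigidity}, which is proved in Sections \ref{S:continuation} and \ref{S:rigidity}.

Assume (i). By Section \ref{SS:BB}, $A_{\mathcal N}=0$, so each $A(V)$ is parallel. By \eqref{E:PDE}, $c(\rho)(V)$ is constant on $X_y$. The last term of \eqref{E:formula} vanishes by \eqref{E:normalization}. Hence, at every point of $X_y$,
\[
c(\rho)(V)=\int_{X_y}\omega(V_\rho,\overline{V_\rho})\,d\nu>0\qquad(V\neq0).
\]
This proves (ii). By \eqref{E:push}, (ii) implies (iii).

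It remains to prove the last assertion, which contains the implication (iii)$\Rightarrow$(i). Suppose that for some $U$ no form $\omega$ as in that assertion exists. By Proposition \ref{P:negative}, $\abs{A(V)}$ is constant on $X_y$ for all $y\in U$ and all $V$. By \eqref{E:split} the same is true of $\abs{A_{\mathcal N}(V)}$ over small balls in $U$. Theorem \ref{T:rigidity}, applied to the restrictions of $\mathcal N$ to discs, gives $A_{\mathcal N}=0$ there.

Let $Y'$ be the set of points near which the universal coverings of the fibers are all biholomorphic. It is open, and we have just shown that it is non-empty. If a ball $B$ as in Section \ref{SS:BB} meets $Y'$, then the Kodaira-Spencer map of $\mathcal N$ vanishes on an open subset of $B$. Being a holomorphic bundle map, it vanishes on $B$, so $B\subset Y'$. Hence $Y'=Y$, and (i) holds. \qed

\section{Proof of Theorem \ref{T:compact}}

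As in \cite{CGP}, we test semi-positivity at the boundary of the ample cone. The obstruction found here is of a different kind and comes from the automorphisms of the family.

\subsection{A family of Kummer surfaces}

Let $D$ be an indefinite quaternion division algebra over $\QQ$, with a maximal order $\mathcal O$. Let $\mathcal A\to Y$ be the universal abelian surface with $\mathcal O$-action over a connected component of the Shimura curve of full level $4$ (see \cite{Buzzard}). The curve $Y$ is compact and the periods of the family are not constant. So the Hodge bundle $\mathbb E$ is nef and has positive degree \cite{Griffiths}.

The $2$-torsion of $\mathcal A$ consists of $16$ disjoint sections. Let $b:\tilde{\mathcal A}\to\mathcal A$ be their blow-up, with exceptional divisor $E$, and put $X=\tilde{\mathcal A}/\pm1$. Then $p:X\to Y$ is a smooth projective family of Kummer surfaces with non-constant periods. We identify divisor classes on $X$ with their pull-backs to $\tilde{\mathcal A}$, and write $E$ also for its image in $X$. Let $F$ be the class of a fiber.

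The group $\Gamma$ of units of reduced norm one in $\mathcal O$ acts on $\mathcal A$ and on $X$, preserving each fiber. It is a cocompact lattice in $SL_2(\RR)$. It acts on $\mathcal A_y\cong(D\otimes\RR)/\mathcal O$ by left multiplication.

\begin{lemma}\label{L:dense}
The $\Gamma$-orbit of a non-torsion point is dense in $\mathcal A_y$.
\end{lemma}

\begin{proof}
We use the theorem of Benoist and Quint \cite{BQ} in the case of a torus. If a finitely generated subgroup of $SL_d(\ZZ)$ has semisimple Zariski closure without compact factors, then each of its orbit closures in $\RR^d/\ZZ^d$ is a finite union of translates of an invariant subtorus.

Since $\Gamma$ spans $D$, an invariant subtorus corresponds to a left ideal of $D$, which is $0$ or $D$. So an orbit is dense or finite. A point with finite orbit is fixed by some $g\neq1$. It is torsion because $g-1$ is an isogeny.
\end{proof}

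Let $\mathcal K$ be the cone of $p$-ample classes of the form $\alpha=b^*\mathcal L-\ve E$. Here $\ve\in\RR$, and $\mathcal L$ is a real combination of symmetric line bundles on $\mathcal A$ that are trivial along the zero section. The cone is non-empty, convex, $\Gamma$-invariant, and open in the rational subspace that it spans. Every class in it has $\ve>0$.

Multiplication by $k$ pulls $\mathcal L$ back to $k^2\mathcal L$ and has degree $k^4$. Hence $\mathcal L^3=0$, and $\mathcal L$ has degree zero on every curve of torsion points. On each component of $E$, the class $-E$ is the tautological class of $\mathbb E$. Thus every $\alpha\in\mathcal K$ has the following properties:
\begin{itemize}
\item[(a)] $\alpha^3=-16\,\ve^3\deg\mathbb E<0$ on $\tilde{\mathcal A}$;
\item[(b)] $\alpha|_E$ is nef;
\item[(c)] $\alpha$ has degree zero on the curves in $X\setminus E$ that come from torsion points.
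\end{itemize}

Let $t(\alpha)$ be the infimum of those $t$ for which $\alpha+tF$ is ample, and put $\hat\alpha=\alpha+t(\alpha)F$. The function $t$ is convex, hence continuous, and it is positive by (a). The class $\hat\alpha$ is nef but not ample. By the Nakai-Moishezon criterion for real classes \cite{CP}, there is an irreducible subvariety $N$ of positive dimension with $\hat\alpha^{\dim N}\cdot N=0$.

This $N$ dominates $Y$, because $\alpha$ is $p$-ample. Since $t(\alpha)>0$, (b) shows that $N\not\subset E$, and (c) shows that $N$ is not a torsion curve. There are only countably many homology classes of subvarieties. By Baire's theorem we may therefore fix one such $N$, of dimension $k$, with
\begin{equation}\label{E:null}
\hat\alpha^k\cdot N=0\quad\text{for all $\alpha$ in a non-empty open set }\mathcal K'\subset\mathcal K.
\end{equation}

\subsection{Minima of the geodesic curvature}

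For a fiberwise Ricci-flat form $\tau$, define a continuous $(1,1)$-form on $Y$ by
\[
m(\tau)=\big(\min_{X_y}c(\tau)\big)\im\,ds\wedge d\bar s.
\]
Then $\tau'=\tau-p^*m(\tau)$ is semi-positive. The integral $\int_Ym(\tau)$ depends only on the class of $\tau$, and it does so continuously. It is non-negative if the class contains a semi-positive fiberwise Ricci-flat form.

Suppose that every rational ample class contains such a form. Then $\int_Ym(\tau)\ge0$ for fiberwise Ricci-flat $\tau\in\hat\alpha$ and all $\alpha\in\mathcal K$. For $\alpha\in\mathcal K'$, \eqref{E:null} gives
\[
0=\int_N\tau^k=\int_N(\tau')^k+k\,(\hat\alpha^{k-1}\cdot F\cdot N)\int_Ym(\tau).
\]
Both terms on the right are non-negative, so $\tau'$ is degenerate at every point of $N$. In other words, $c(\tau)$ attains its fiberwise minimum at every point of $N$.

Fix $x\in N\cap X_y$. For $\alpha\in\mathcal K$, let $c_\alpha$ be the solution of \eqref{E:PDE} on $X_y$ with mean zero, for the Ricci-flat metric in $\alpha|_{X_y}$. By the analytic implicit function theorem in H\"older spaces, this metric depends real analytically on $\alpha$. So do the harmonic form $A$ and the function $c_\alpha$. We have shown that $dc_\alpha(x)=0$ for $\alpha\in\mathcal K'$. Hence this holds for all $\alpha\in\mathcal K$.

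For $g\in\Gamma$ we have $c_{g^*\alpha}=c_\alpha\circ g$. So $dc_\alpha$ vanishes on the orbit $\Gamma x$. If $x\notin E$ and $x$ does not come from a torsion point, Lemma \ref{L:dense} shows that $c_\alpha$ is constant on $X_y$. Such points are dense in $N$, since we exclude only countably many proper subvarieties. Therefore $\abs A$ is constant on every fiber. By Theorem \ref{T:rigidity}, $A=0$. This is impossible, because the periods are not constant. \qed

\section{Continuation of families with constant length}\label{S:continuation}

In this section we begin the proof of Theorem \ref{T:rigidity}. We show that a counterexample can be continued to a family that degenerates along a real arc.

\subsection{Special families}

Let $(M,\sigma)$ be a compact connected symplectic manifold of dimension $2n$. Define a Hermitian form $H$ on complex $n$-covectors by
\[
(\im)^{n^2}\xi\wedge\bar\eta=H(\xi,\eta)\,\sigma^n/n!.
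\]
Call an $n$-covector $\Omega\neq0$ \emph{positive} if it has type $(n,0)$ for a complex structure $J$ such that $g=\sigma(\cdot,J\cdot)$ is a Hermitian metric. We use two standard facts of linear algebra.
\begin{itemize}
\item[(L1)] If $\Omega$ is positive, then $H(\Omega,\Omega)>0$. The tangent space at $\Omega$ to the cone of positive covectors is the $H$-orthogonal sum of $\CC\Omega$ and the primitive $(n-1,1)$-covectors. On the latter $H$ is negative definite.
\item[(L2)] Let $\Omega_*=e^1\wedge\dots\wedge e^n$ be positive, with $e^\alpha$ a unitary coframe at $x$. The decomposable primitive covectors with $H(\cdot,\Omega_*)=1$ are
\[
\Omega(\mu)=\bigwedge_\alpha\Big(e^\alpha+\sum_\beta\mu_{\alpha\beta}\bar e^\beta\Big),\qquad\mu\text{ symmetric}.
\]
They form a closed affine variety $L_x$, and $H(\Omega(\mu),\Omega(\mu))=\det(1-\mu\bar\mu)$. The positive ones form the bounded domain $B_x=\{\norm\mu<1\}$.
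\end{itemize}

\begin{definition}
A \emph{special family} over a connected Riemann surface $S$ is a smooth family $(\Omega_s)_{s\in S}$ of closed positive $n$-forms on $M$, holomorphic in $s$, such that the function $H(\Omega_s,\Omega_{s'})$ is constant on $M$ for all $s,s'$. We put $f(s)=H(\Omega_s,\Omega_s)$.
\end{definition}

Each member defines an integrable complex structure $J_s$, and a Ricci-flat K\"ahler metric $g_s$ with K\"ahler form $\sigma$. From now on $d$ is the exterior derivative on $M$, and a dot denotes $\partial/\partial s$.

\begin{lemma}\label{L:special}
Assume the hypotheses of Theorem \ref{T:rigidity}, and suppose that $A\not\equiv0$. Then there is a special family over $\DD$, on a simply connected $M$, for which $J_s$ is not constant.
\end{lemma}

\begin{proof}
By \eqref{E:PDE}, $c(\rho)$ is a function of $s$. So $\rho-c(\rho)\im\,ds\wedge d\bar s$ is closed, and its kernel is spanned by $v$ and $\bar v$. The kernel is then integrable. It gives a diffeomorphism $X\cong M\times\DD$ in which $v=\partial/\partial s$, and in which $\rho$ restricts to the same form $\sigma$ on all fibers.

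The fibers are simply connected, so their canonical bundles are trivial. Let $\Omega_s$ be a holomorphic frame of $p_*K_{X/\DD}$. Holomorphic functions on $X$ are annihilated by $\bar v$, so $\Omega_s$ depends holomorphically on $s$ as a form on $M$. By Ricci-flatness $H(\Omega_s,\Omega_s)$ is constant on $M$. The function $H(\Omega_s,\Omega_{s'})$ is holomorphic in $(s,\bar s')$, hence determined by its values for $s=s'$. So it is constant on $M$ too. Finally, the $(n-1,1)$-part of $\dot\Omega_s$ is the contraction of $A$ with $\Omega_s$, so $J_s$ is not constant.
\end{proof}

The first step of the next proof is Kuranishi's fixed point argument.

\begin{lemma}\label{L:regularity}
Let $s\mapsto\Omega_s$ be a holomorphic map from $S$ to the space of bounded measurable $n$-forms. Suppose that each $\Omega_s$ is weakly closed and almost everywhere positive, and that each $H(\Omega_s,\Omega_{s'})$ is almost everywhere constant. If one member $\Omega_{s_0}$ is smooth, then the family is special. Moreover, $\sigma$ and $(s,x)\mapsto\Omega_s(x)$ are real analytic for the analytic structure of $(M,J_{s_0})$.
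\end{lemma}

\begin{proof}
The metric $g_{s_0}$ is Ricci-flat and K\"ahler, hence analytic. Let $\Box$, $\mathbf H$ and $\mathbf G$ be its Hodge Laplacian, harmonic projection and Green operator. For $s$ near $s_0$, divide $\Omega_s$ by the constant $H(\Omega_s,\Omega_{s_0})/f(s_0)$ and decompose the result by type. By (L2) we get
\[
\Omega_{s_0}+\alpha+q(\alpha)+\cdots.
\]
Here $\alpha=\alpha(s)$ is primitive of type $(n-1,1)$ and tends to $0$ in $L^\infty$ as $s\to s_0$. The other terms are polynomials in $\alpha$ with parallel coefficients, and $q$ is quadratic.

Closedness gives $d\alpha=-\partial q(\alpha)$. Since $*\alpha$ is a constant multiple of $\alpha$, it follows that $\Box\alpha=Pq(\alpha)$ for a second order operator $P$ with analytic coefficients. Thus
\[
\alpha=\mathbf H\alpha+\mathbf GPq(\alpha).
\]
The operator $\mathbf GP$ is bounded on $L^2$ and on $C^{2,1/2}$. For $s$ near $s_0$, the equation $\alpha'=\mathbf H\alpha(s)+\mathbf GPq(\alpha')$ has a small solution in $C^{2,1/2}$, holomorphic in $s$. We have
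\[
\norm{\alpha-\alpha'}_{L^2}\le C(\norm\alpha_{L^\infty}+\norm{\alpha'}_{L^\infty})\norm{\alpha-\alpha'}_{L^2},
\]
so $\alpha=\alpha'$. Hence $\alpha$ is a classical solution of $(\Box-\partial_s\partial_{\bar s})\alpha=Pq(\alpha)$. This system is analytic, and it is elliptic because $\alpha$ is small. By Morrey's theorem \cite{Morrey}, $\alpha$ is analytic in $(s,x)$.

Now expand $\Omega_s$ in orthonormal eigenforms of $\Box$, with eigenvalues $\lambda_j$. The coefficients $a_j(s)$ are holomorphic on $S$ and locally bounded, uniformly in $j$. On a small disc about $s_0$ they are $O((1+\lambda_j)^{-k})$ for every $k$. By the two-constants theorem, on each compact subset of $S$ they are $O((1+\lambda_j)^{-\theta k})$, with $\theta>0$ independent of $k$. So the whole family is smooth.

The first step now applies at every point of $S$. It shows that nearby $J_s$ are analytic with respect to each other, so they all define the same analytic structure.
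\end{proof}

\subsection{Continuation to the boundary}

Write $s=a+\im\,t$, and let $\DD^+=\{\abs s<1,\ t>0\}$. For an analytic special family over $\DD^+$, call $x\in M$ \emph{regular} if $\Omega_s$ extends analytically to a neighborhood of $(0,x)$ in $\CC\times M$. The regular points form an open set $\mathcal R$.

\begin{proposition}\label{P:continuation}
Suppose that $M$ carries a special family for which $J_s$ is not constant. Then it carries an analytic special family over $\DD^+$ such that
\begin{itemize}
\item[(i)] $H(\Omega_s,\Omega_*)=1$ for a fixed smooth form $\Omega_*$;
\item[(ii)] $f(s)=t^rf_0(s)$, where $r\ge1$ and $f_0$ is positive and analytic on the unit disc;
\item[(iii)] $\mathcal R$ is not empty.
\end{itemize}
\end{proposition}

\begin{proof}
The given family is analytic by Lemma \ref{L:regularity}. Restrict it to a small disc, let $\Omega_*$ be one of its members, and rescale so that $H(\Omega_s,\Omega_*)=1$ for all $s$. Then $\Omega_s(x)\in B_x$.
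\medskip

\emph{Step 1: a finite dimensional space.}
Let $W$ be the linear span of the forms $\Omega_s$. On $W$ the pairing $H$ takes constant values. Let $W_0$ be its kernel and put $\mathbf V=W/W_0$. This space is finite dimensional, since $H$ can be computed at one point. It carries a non-degenerate Hermitian form, again written $H$.

Let $W_x$ be the space of values at $x$ of the elements of $W$. On a dense open set these spaces form an analytic vector bundle. Divide its Pl\"ucker coordinates locally by their greatest common divisor. This extends it to an analytic subbundle $\mathcal W$ of the bundle of $n$-covectors over an open set $M^\circ$, whose complement is locally contained in an analytic set of real codimension at least $2$. For $x\in M^\circ$ define $\pi_x:\mathcal W_x\to\mathbf V$ by
\[
H(\pi_x\xi,[w])=H(\xi,w(x))\qquad(w\in W).
\]
By continuity from the dense open set, $W_x\subset\mathcal W_x$, the map $\pi_x$ is well defined and preserves $H$, and $\pi_x(w(x))=[w]$.

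Call $\xi\in L_x\cap\mathcal W_x$ \emph{unramified} if $\pi_x$ is injective on $T_\xi L_x\cap\mathcal W_x$. This is a Zariski open condition on $\xi$. It holds whenever $\xi\in B_x$. Indeed, a vector $\eta$ in the kernel satisfies $H(\eta,\xi)=H(\eta,\eta)=0$, and so vanishes by (L1).

Consider the system
\begin{equation}\label{E:system}
\Omega(\mu)\in\mathcal W_x,\qquad\pi_x\Omega(\mu)=z.
\end{equation}
Locally it consists of polynomial equations in $(\mu,z)$ with coefficients analytic in $x$. At an unramified solution its differential in $\mu$ is injective. Apply the implicit function theorem to a square subsystem with invertible Jacobian. It shows that all nearby solutions satisfy
\begin{equation}\label{E:IFT}
\mu=m(x,z),
\end{equation}
where $m$ is analytic, and holomorphic in $z\in\mathbf V$. For fixed $x$, the first $x$-derivatives of $m$ are rational functions of $(m,z)$, regular near the given solution.
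\medskip

\emph{Step 2: Zariski closures.}
Let $Z\subset\mathbf V$ be the Zariski closure of the curve $s\mapsto[\Omega_s]$. For $x\in M^\circ$, let $Z_x\subset L_x\cap\mathcal W_x$ be the Zariski closure of $s\mapsto\Omega_s(x)$. These varieties are irreducible, and $\pi_x:Z_x\to Z$ is dominant. Let $Z^+$ be the set of smooth points $z$ of $Z$ with $H(z,z)>0$.

At a point of $Z_x\cap B_x$ over $Z^+$, the Zariski tangent space of $Z_x$ injects into that of $Z$. Since $\dim Z_x\ge\dim Z$, the map $\pi_x$ is a local biholomorphism there. Also, the sets $\{\mu\in B_x:\det(1-\mu\bar\mu)\ge\delta\}$, $\delta>0$, are compact. Hence
\begin{equation}\label{E:covering}
\pi_x:Z_x\cap B_x\cap\pi_x^{-1}(Z^+)\longrightarrow Z^+
\end{equation}
is a proper local biholomorphism, that is, a covering map.

Fix $s_0$ with $[\Omega_{s_0}]\in Z^+$, and $x_0\in M^\circ$ with $\dim Z_{x_0}>0$. Choose an irreducible algebraic curve in $Z_{x_0}$ through $\Omega_{s_0}(x_0)$, and let $C$ be its normalization. Let $C^+$ be the component of the preimage of $B_{x_0}$ in $C$ that contains a chosen point over $\Omega_{s_0}(x_0)$. Let $\Sigma\subset C$ be the finite set of points that are not unramified or that lie over singular points of $Z$.

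The curve $C$ is connected and non-compact, and $C^+$ is relatively compact. So $\partial C^+$ is an infinite compact set. It lies in the zero set of the non-zero analytic function $f=\det(1-\mu\bar\mu)$. We can therefore choose a point of $\partial C^+\setminus\Sigma$ near which this zero set is a smooth arc and $f$ has constant order along it. In a suitable coordinate $s$ centered at this point, $\DD^+\subset C^+\setminus\Sigma$ and (ii) holds.
\medskip

\emph{Step 3: the new family.}
Let $S$ be the universal covering of $C^+\setminus\Sigma$, with base point $s_1$ over the chosen point. We regard $\DD^+$ as a subset of $S$. Let $\zeta:S\to Z^+$ be the map induced by $\pi_{x_0}$. For each $x\in M^\circ$, lift $\zeta$ through \eqref{E:covering} to a holomorphic map $s\mapsto\Omega'_s(x)$ with $\Omega'_{s_1}(x)=\Omega_{s_0}(x)$. The forms $\Omega'_s$ are positive and uniformly bounded, and
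\[
H(\Omega'_s,\Omega'_{s'})=H(\zeta(s),\zeta(s'))
\]
does not depend on $x$.

Fix $x\in M^\circ$ and a path in $S$ starting at $s_1$. Cover the lifted path by finitely many neighborhoods in which \eqref{E:IFT} holds. Passing from one to the next, and using holomorphy in $s$, we find that $\Omega'_s(x')=\Omega(m(x',\zeta(s)))$ for $s$ near the path and $x'$ near $x$. So $\Omega'$ is analytic on $S\times M^\circ$. The same argument applies at $x=x_0$ to a path that ends at the unramified boundary point $s=0$. It shows that $\Omega'$ extends analytically to a neighborhood of $(0,x_0)$.

Next take \eqref{E:IFT} at the point $\Omega_{s_0}(x)$. The value at $x$ of the exterior derivative of $\Omega(m(\cdot,z))$ defines a rational map on $Z_x$, regular at that point. It vanishes at $\Omega_s(x)$ for $s$ near $s_0$, because $d\Omega_s=0$. These points are Zariski dense in $Z_x$, so it vanishes identically. Hence $d\Omega'_s(x)=0$ for $s$ near $s_1$, and then for all $s\in S$.

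A bounded form that is closed outside a set of codimension $2$ is weakly closed. By the Cauchy estimates, $s\mapsto\Omega'_s$ is holomorphic with values in $L^\infty$. Since $\Omega'_{s_1}=\Omega_{s_0}$ is smooth, Lemma \ref{L:regularity} shows that $\Omega'_s$ is an analytic special family on all of $M$. Its restriction to $\DD^+$ satisfies (i), (ii) and (iii).
\end{proof}

\section{Proof of Theorem \ref{T:rigidity}}\label{S:rigidity}

Suppose that the theorem is false. By Lemma \ref{L:special}, there is a family over $\DD^+$ as in Proposition \ref{P:continuation}, on a simply connected $M$. In particular $n\geq2$. We shall derive a contradiction.

\subsection{The geometry at the boundary}

Near $(0,x)$, for $x\in\mathcal R$, the extended forms $\Omega_s$ are holomorphic in $s$, closed, decomposable and primitive, by the identity theorem. They are nowhere zero by Proposition \ref{P:continuation}(i).

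Call a local analytic function $u(s,x)$ \emph{holomorphic} if it is holomorphic in $s$ and $du\wedge\Omega_s=0$. By the analytic Frobenius theorem, there are locally $n$ holomorphic functions $z^\alpha$ with independent differentials. Normalize the Poisson bracket of $\sigma$ so that $\im\{u,\bar u\}=\abs{du}^2_{g_s}$ for holomorphic $u$ and $t>0$. Put $X_u=\{u,\cdot\}$. Any two holomorphic functions Poisson commute, so $X_u$ has type $(0,1)$. We set
\[
G^{\alpha\bar\beta}=\im\{z^\alpha,\bar z^\beta\},\qquad A(du,dw)=\{u,\dot w\},\qquad A^{\alpha\beta}=A(dz^\alpha,dz^\beta).
\]
Differentiating $\{u,w\}=0$ in $s$ shows that $A$ is a symmetric tensor. The functions $G^{\alpha\bar\beta}$ and $A^{\alpha\beta}$ are analytic across $t=0$.

For $t>0$ we have $A(du,dw)=\bar\partial\dot w(X_u)$. So $A$ corresponds, under a parallel isomorphism, to the $(n-1,1)$-part of $\dot\Omega_s$, which is
\[
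\beta=\dot\Omega_s-(\dot f/f)\,\Omega_s.
\]
This form is closed and primitive, hence harmonic. Its length is constant on $M$, and $H(\beta,\beta)=f\,\partial_s\partial_{\bar s}\log f$. By Proposition \ref{P:continuation}(ii), $\abs A=O(t^{-1})$.

A \emph{curvature invariant} is a complete contraction of a tensor product of covariant derivatives of the curvature tensor $R$. The metric $f(s)g_s$ is a bilinear expression in $\Omega_s$ and $\bar\Omega_s$, whose coefficients depend only on $\sigma$. Indeed, $\iota_\xi\Omega_s\wedge\iota_\eta\bar\Omega_s\wedge\sigma$ is a universal multiple of $f(s)\,g_s(\xi^{1,0},\eta^{0,1})\,\sigma^n$. Moreover $g_s^{-1}$ is obtained from $g_s$ by raising indices with $\sigma$. Thus:
\begin{itemize}
\item[$(*)$] In local coordinates, each curvature invariant of $g_s$ is a negative power of $f(s)$ times a polynomial in $\Omega_s$, $\bar\Omega_s$, $\sigma$, $\sigma^{-1}$ and their derivatives on $M$.
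\end{itemize}

In the next three lemmas, $(a,x)$ is a point with $a$ real, in a neighborhood of $\{0\}\times\mathcal R$ to which the family extends. All estimates are taken at $(a+\im\,t,x)$ as $t\downarrow0$.

\begin{lemma}\label{L:bound}
We have $\abs{\nabla A}=O(t^{-1})$.
\end{lemma}

\begin{proof}
Since $g_s$ is Ricci-flat, $\int_M\abs R^2\sigma^n$ is a universal multiple of $c_2(M)\cdot[\sigma]^{n-2}$. So it does not depend on $s$. By $(*)$, near $x$ the function $\abs R^2$ is a Laurent series in $t$ with a pole of finite order and analytic coefficients. The first coefficient that does not vanish identically is non-negative. If it belonged to a negative power of $t$, the integral would be unbounded. Hence $\abs R=O(1)$.

The Bochner formula for a harmonic form of constant length gives $\abs{\nabla A}^2\le C_n\abs R\abs A^2$. The lemma follows.
\end{proof}

Let $K_a(x)$ be the space of real covectors $\theta$ with $\theta\wedge\Omega_a(x)=0$. Let $\Lambda_s$ be the span of the $dz^\alpha$ at $x$. It is Lagrangian, so the kernel of the Hermitian form $G$ on $\Lambda_a$ is $\Lambda_a\cap\bar\Lambda_a=K_a(x)\otimes\CC$.

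\begin{lemma}\label{L:involutive}
The space $K_a(x)$ has dimension $r$, and $A$ is real and positive definite on it. The distribution annihilated by $K_a$ is involutive.
\end{lemma}

\begin{proof}
In a suitable real symplectic basis, $\Lambda_s$ is the graph of a symmetric matrix that is holomorphic near $s=a$. In the corresponding frame, $G$ is twice the imaginary part of this matrix. So it is harmonic in $s$, and positive definite for $t>0$. By the Hopf lemma, $\partial_tG$ is positive definite on $\ker G$ at $s=a$. This property does not depend on the frame. It implies that $\det G$ vanishes to order $\dim K_a(x)$ in $t$. Since $\det G$ is $f$ times a non-vanishing function, $\dim K_a(x)=r$.

Make a linear change of the $z^\alpha$ so that $dz^1,\dots,dz^r$ form a basis of $K_a(x)$ at the given point. Latin indices run from $1$ to $r$. On $\{t=0\}$ the block $(G^{i\bar j})$ is semi-positive, and it vanishes at $(a,x)$. Hence its first derivatives in $a$ and $x$ vanish there. At this point we obtain
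\[
\partial_tG^{i\bar j}=2\im\,\partial_sG^{i\bar j}=-2\{\dot z^i,z^j\}=2A^{ij}.
\]
So $h^{ij}=A^{ij}(a,x)$ is symmetric, Hermitian and positive definite. This proves the first assertion.

Let $(h_{jk})$ be the inverse of $(h^{ij})$. Along $s=a+\im\,t$ we have $G^{i\bar j}=2t\,h^{ij}+O(t^2)$. The off-diagonal blocks of $G$ are $O(t)$, and the remaining block has an invertible limit. Hence the upper block of $G^{-1}$ is $h_{jk}/2t+O(1)$, and its other entries are bounded.

Let $\xi=X_{\bar z^\beta}$, which has type $(1,0)$ and bounded length. The formula for the Chern connection gives
\[
\nabla_\xi dz^\alpha=\frac1{2t}\,\xi(G^{\alpha\bar j})\,h_{jk}\,dz^k+O(1),
\]
where $O(1)$ refers to coefficients in the frame $dz^\gamma$. Since $\xi(G^{i\bar j})=O(t)$, the coefficients of $\nabla_\xi dz^i$ are bounded. Therefore
\begin{align*}
(\nabla_\xi A)(dz^\alpha,dz^i)&=\xi(A^{\alpha i})-A(\nabla_\xi dz^\alpha,dz^i)-A(dz^\alpha,\nabla_\xi dz^i)\\
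&=-\frac1{2t}\,\xi(G^{\alpha\bar i})+O(1).
\end{align*}
We have $\abs{dz^i}=O(t^{1/2})$ and $\abs{dz^\alpha}=O(1)$. By Lemma \ref{L:bound} the left hand side is $O(t^{-1/2})$. So $\xi(G^{\alpha\bar i})=0$ at $(a,x)$. By the Jacobi identity and $\{\bar z^\beta,\bar z^i\}=0$, this says that
\[
d\bar z^i\big([X_{\bar z^\beta},X_{z^\alpha}]\big)=0\qquad\text{at }(a,x).
\]
The annihilator of $K_a\otimes\CC$ is spanned by the fields $X_{z^\alpha}$ and $X_{\bar z^\beta}$. The fields of each kind commute among themselves. So the annihilator is involutive.
\end{proof}

By the analytic Frobenius theorem with parameter $a$, there are local real valued analytic functions $u^1(a,x),\dots,u^r(a,x)$ whose differentials form a basis of $K_a$. Extend them holomorphically from $a$ to $s$. By the identity theorem they are holomorphic functions in the above sense.

\begin{lemma}\label{L:triple}
We have $\{u^k,\{u^i,\dot u^j\}\}=0$ for all $i,j,k$.
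\end{lemma}

\begin{proof}
For $t>0$ the forms $du^i$ are holomorphic and $X_{u^k}$ has type $(0,1)$. So the expression equals $(\nabla_{X_{u^k}}A)(du^i,du^j)$. The function $\abs{du^i}^2=\im\{u^i,\bar u^i\}$ vanishes for real $s$, so it is $O(t)$. By Lemma \ref{L:bound} the expression is $O(t^{1/2})$. It therefore vanishes for real $s$, and hence for all $s$.
\end{proof}

\subsection{A flow on the regular set}

The spaces $K_0(x)$ form a real vector bundle $K\to\mathcal R$ of rank $r$, with the metric $h=A|_K$. Write its points locally as $\theta=\sum c_i\,du^i_0(x)$, where $u_0^i=u^i(0,\cdot)$. Define a vector field on the total space of $K$ by
\[
\mathcal V=\sum c_iX_{u^i_0},\qquad\mathcal V(c_i)=0.
\]
Another choice of the $u_0^i$ consists of functions of the given ones, and $X_{u^i_0}u^j_0=0$. So $\mathcal V$ is globally defined.

By Lemma \ref{L:triple}, the functions $h^{ij}=\{u^i,\dot u^j\}|_{s=0}$ are constant along $\mathcal V$. Hamiltonian vector fields preserve $\sigma^n$. Hence $\mathcal V$ preserves both $h(\theta,\theta)$ and the measure
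\begin{equation}\label{E:measure}
\sqrt{\det(h^{ij})}\;dc_1\cdots dc_r\;\sigma^n.
\end{equation}
The unit ball bundle of $K$ has finite measure, because $M$ has finite volume.

By $(*)$, each curvature invariant $I$ has an expansion $I(g_{\im t})=\sum_jt^jI_j$ near every regular point. The coefficients $I_j$ are analytic functions on $\mathcal R$.

\begin{lemma}\label{L:complete}
The vector field $\mathcal V$ is complete. Along each of its orbits, every $I_j$ is a polynomial in time.
\end{lemma}

\begin{proof}
Let $\theta=\sum c_i\,du^i_0(x)\neq0$, and put $u=\sum c_iu^i$. Expand
\[
u=\sum_{k\ge0}s^ku_k,\qquad\Omega_s=\sum_{k\ge0}s^k\Omega^{(k)}.
\]
Choose analytic coordinates $(\lambda,y)\in(-\delta,\delta)\times Q$ centered at $x$, with $Q$ a ball, such that $X_{u_0}=\partial/\partial\lambda$. Then $\sigma$ and $u_0$ do not depend on $\lambda$. Let $\deg$ denote the degree as a polynomial in $\lambda$. We claim that
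\begin{equation}\label{E:degree}
\deg u_k\le2k-1\quad(k\ge1),\qquad\deg\Omega^{(k)}\le2k\quad(k\ge0).
\end{equation}

By Lemma \ref{L:triple}, $\{u,\{u,\dot u\}\}=0$. The coefficient of $s^{k-1}$ in this equation is
\[
k\,\partial_\lambda^2u_k=-\sum_{\substack{i+j+l=k\\1\le l<k}}l\,\{u_i,\{u_j,u_l\}\}.
\]
By induction, taking the bracket with $u_j$, $j<k$, raises the degree by at most $2j-1$. This includes $j=0$, for which it lowers the degree by one. So the right hand side has degree at most $2k-3$, and it is zero for $k=1$. This gives the first bound.

Since $\Omega_s$ is closed and $\iota_{X_u}\Omega_s=0$, the Lie derivative $L_{X_u}\Omega_s$ vanishes. That is,
\[
\partial_\lambda\Omega^{(k)}=-\sum_{j=1}^kL_{X_{u_j}}\Omega^{(k-j)}.
\]
The second bound follows by induction.

After shrinking $\delta$ and $Q$, we have $\abs{\Omega^{(k)}}\le C^{k+1}$ for complex $\abs\lambda\le\delta$ and $y$ in a complex neighborhood of $Q$. By \eqref{E:degree} and the maximum principle,
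\[
\abs{\Omega^{(k)}}\le C^{k+1}\max(1,\abs\lambda/\delta)^{2k}\qquad\text{for all }\lambda\in\CC.
\]
So for each $\ell>\delta$ there is $\ve>0$ such that the series defines analytic forms $\tilde\Omega_s$ on the tube $\mathbf T=(-\ell,\ell)\times Q$, for $\abs s<\ve$. Extend $\sigma$ and $u_0$ to $\mathbf T$ independently of $\lambda$. By the identity theorem, $\tilde\Omega_s$ is decomposable and primitive, $H(\tilde\Omega_s,\tilde\Omega_s)=f(s)$, and $du_0\wedge\tilde\Omega_0=0$. For $t>0$ we have $f(s)>0$. Since $\mathbf T$ is connected, $\tilde\Omega_s$ is then positive, and it defines an analytic Riemannian metric $\tilde g_s$.

Fix one such $s$. A local isometry from a connected open subset of a simply connected analytic Riemannian manifold to a complete analytic one extends to the whole source \cite[Theorem VI.6.3]{KN}. So the inclusion of $(-\delta,\delta)\times Q$ in $M$ extends to an analytic local isometry $\Phi:(\mathbf T,\tilde g_s)\to(M,g_s)$. By the identity theorem again, $\Phi^*\sigma=\sigma$, and $\Phi^*\Omega_{s'}=\tilde\Omega_{s'}$ for all $s'\in\DD^+$ with $\abs{s'}<\ve$.

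It follows that $\Phi(\mathbf T)\subset\mathcal R$. The curve $\lambda\mapsto\Phi_*\,du_0(\lambda,0)$ is the orbit of $\mathcal V$ through $\theta$. Since $\ell$ is arbitrary, $\mathcal V$ is complete. By $(*)$ and \eqref{E:degree}, $I_j\circ\Phi$ is a polynomial in $\lambda$.
\end{proof}

We can now finish the proof. The flow of $\mathcal V$ preserves the finite measure \eqref{E:measure} on $\{0<h(\theta,\theta)<1\}$. By the Poincar\'e recurrence theorem, some orbit in this set returns to a compact subset at arbitrarily large times. Its projection $\gamma$ to $M$ is a non-constant curve. Each polynomial $I_j\circ\gamma$ is bounded along a sequence of times tending to infinity, so it is constant.

For two points $x,x'$ of $\gamma$, the difference $I(g_{\im t})(x)-I(g_{\im t})(x')$ is analytic in $t\in(0,1)$ and vanishes for small $t$. So it vanishes for all $t$. Thus all curvature invariants of the metric $g=g_{\im/2}$ are constant along $\gamma$.

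The rest is a known argument (compare \cite{PTV}). By Weyl's theorem the complete contractions generate the invariants of $O(2n)$, and these separate its orbits. So for each $k$ there is a linear isometry $T_xM\to T_{x'}M$ that preserves $R,\nabla R,\dots,\nabla^kR$. By compactness of $O(2n)$, one linear isometry does so for all $k$. As $g$ is analytic, it is induced by a local isometry \cite[Theorem VI.7.2]{KN}. As $M$ is compact and simply connected, this extends to an isometry of $M$ \cite[Corollary VI.6.4]{KN}.

Hence $(M,g)$ has infinitely many isometries. Its isometry group is a compact Lie group, so there is a non-zero Killing field. By Bochner's theorem this field is parallel, since $g$ is Ricci-flat. Then $b_1(M)>0$, which contradicts simple connectivity. This proves Theorem \ref{T:rigidity}, and with it Theorems \ref{T:main} and \ref{T:compact}. \qed

\end{document}
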